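\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\es}{\emptyset}
\newcommand{\sse}{\subseteq}
\newcommand{\dt}{\delta}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\sndp}{\ensuremath{\mathsf{SNDP}}\xspace}
\newcommand{\crsndp}{\ensuremath{\mathsf{CR}\text{-}\mathsf{SNDP}}\xspace}
\newcommand{\fndp}[1][f]{\ensuremath{{#1}\text{-}\mathsf{NDP}}\xspace}
\newcommand{\crfndp}{\ensuremath{\mathsf{CR}\text{-}f\text{-}\mathsf{NDP}}\xspace}

\title{A Short Proof of the Tight Guarantee for Cut-Relative\\
Survivable Network Design via Slack Cuts}
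\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \emph{cut-relative network design} consists of an undirected graph $G$
with edge costs and a weakly-supermodular function $f$. It asks for a cheapest edge-set
with at least $\min\{f(S),|\dt_G(S)|\}$ edges in every cut $\dt_G(S)$. Kumar, Nan, and
Swamy proved that every instance decomposes into ordinary network-design instances, and
deduced a tight LP-relative $2$-approximation. They construct the decomposition by
recursively splitting along cuts of maximum deficiency.

We prove both results in full, and obtain the decomposition with no recursion or
induction. Group together the nodes that are not separated by any cut with
$|\dt_G(S)|<f(S)$. One application of weak supermodularity shows that a cut splitting
two groups is \emph{slack at every feasible point} of the LP. Such constraints are
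redundant, and each remaining constraint concerns at most one group.
\end{abstract}

\section{Introduction}\label{intro}

The input to the \emph{survivable-network-design problem} (\sndp) is an undirected graph
$G=(V,E)$ with costs $c_e\ge0$, along with pairs of distinct nodes $s_i,t_i$ and
requirements $r_i\in\Z_+$ for $i\in[k]$. One must buy edges, as cheaply as possible, so
that each pair $s_i,t_i$ is joined by $r_i$ edge-disjoint paths. More generally, for
$f:2^V\to\Z$, the \emph{$f$-network-design problem} (\fndp) asks for a cheapest $H\sse E$
with $|\dt_H(S)|\ge f(S)$ for all $S\sse V$. By Menger's theorem, \sndp is the case
\[
f^{\sndp}(S):=\max\bigl\{r_i:\ |S\cap\{s_i,t_i\}|=1\bigr\},\qquad \max\es:=0.
\]
This function is weakly supermodular, and Jain's $2$-approximation~\cite{Jain01} rests
on that property.

Call $A\sse V$ a \emph{small cut} if $|\dt_G(A)|<f(A)$. A single small cut makes \fndp
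infeasible. Kumar, Nan, and Swamy~\cite{KNS25} proposed the \emph{cut-relative} problem
\crfndp, in which a cut is never asked for more edges than it has:
\begin{equation}\label{cr}
|\dt_H(S)|\ \ge\ \min\bigl\{f(S),|\dt_G(S)|\bigr\}\qquad\forall S\sse V.
\end{equation}
In terms of faults, fewer than $f(S)$ edge failures can empty the cut $\dt_H(S)$ only if
they also empty $\dt_G(S)$. The case $f=f^{\sndp}$ is \emph{cut-relative \sndp}
(\crsndp). The right side of \eqref{cr} need not be weakly supermodular, and the natural
LP can have extreme points that no laminar family of tight cuts
determines~\cite[Section~2.1]{KNS25}. So Jain's analysis does not apply directly.

\subsection{Our contributions}

We give a short proof of the main results of~\cite{KNS25}, for every integer-valued
weakly-supermodular $f$.
\begin{itemize}[itemsep=0.2ex]
\item The \emph{decomposition theorem}~\cite[Theorem~4.1]{KNS25}, for integer solutions,
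fractional solutions and extreme points, is Theorem~\ref{decomp} below.
\item The \emph{LP-relative $2$-approximation} for \crfndp and
\crsndp~\cite[Theorems~5.2 and~5.3]{KNS25} is Theorem~\ref{approx} below.
\end{itemize}
Our proof of the decomposition theorem uses no outside result. To pass from it to the
algorithm we use Jain's theorem and the ellipsoid method, as~\cite{KNS25} does.

\paragraph{Technical contributions and overview.}
The proof in~\cite{KNS25} cuts the instance in two along a small cut that maximizes the
deficiency $f(A)-|\dt_G(A)|$. A splitting theorem then shows that solutions of the two
halves combine into a solution of the whole. The halves are again cut-relative
instances, so this requires comparing deficiencies and distinguishing cases according to
which uncrossed sets are small. The final partition and its requirement functions are
whatever the recursion on the halves produces.

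We write the decomposition down at the start. The \emph{parts} are the classes of nodes
that no small cut separates. The requirement function of a part records what it must
supply when every edge outside it has been bought. The only difficulty is then posed by
cuts that split two or more parts. Instead of verifying these cuts for a combined
solution, we examine them at a point that is \emph{already feasible}. At such a point we
know all the inequalities needed for uncrossing, and one uncrossing step shows that these
cuts are strictly slack (Lemma~\ref{slack}). Constraints that are tight nowhere on a
nonempty polytope can be deleted from its description, and this finishes the proof.

\paragraph{Other related work.}
The closest earlier argument is in~\cite[Section~6.1]{KNS25}, and we owe two ingredients
to it. Lemmas~6.4 and~6.5 there show, by analyzing the recursion tree, that its leaves
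are the classes we use, and describe their requirement functions by a formula similar to
ours. Section~6.1.1 there sketches an induction on the number of leaves that a set
crosses, whose step uncrosses the set with a small cut separating two leaves. This is the
pair of sets that we uncross in Lemma~\ref{slack}. The sketch obtains the separating cut
from the analysis of the recursion, and its authors point out that it therefore does not
simplify their proof. Two things are new here. We start from the classes, so that the
separating cut exists by definition and the recursion is not needed. We also replace the
induction by the observation that these cuts are never tight.

Relative network design originates with Dinitz, Koranteng, and Kortsarz~\cite{DKK22};
see also~\cite{DKKN23} and Nan's thesis~\cite{Nan25}. Their $2$-approximation for uniform
requirements already begins by buying the edges of small cuts. The material in
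Sections~\ref{prelim} and~\ref{alg} is standard and appears in much the same form
in~\cite{Jain01,KNS25}. We include it to keep the paper self-contained.

\section{Preliminaries and notation}\label{prelim}

Graphs may have parallel edges. We write $\dt(S)=\dt_G(S)$ for the edges with exactly one
end in $S$, and $\dt_F(S):=\dt(S)\cap F$. The edges of the induced subgraph $G[U]$ form
the set $E(U)$. For $x\in\R^E$, we put $x(F):=\sum_{e\in F}x_e$ and let $x^U$ be the
restriction of $x$ to $E(U)$. A set $S$ \emph{splits} $U$ if $\es\ne S\cap U\ne U$.

\paragraph{Properties of cut-requirement functions.}
A function $g:2^V\to\R$ is \emph{weakly supermodular} if
\begin{equation}\label{ws}
g(S)+g(T)\ \le\ \max\bigl\{g(S\cap T)+g(S\cup T),\ g(S-T)+g(T-S)\bigr\}
\qquad\forall S,T\sse V.
\end{equation}
We call the four sets on the right the \emph{corners} of $S$ and $T$. The function is
\emph{symmetric} if $g(S)=g(V-S)$ for all $S$, and \emph{normalized} if $g(\es)=g(V)=0$.
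For $\es\ne U\sse V$, the \emph{projection} of $g$ onto $U$ is the symmetric, normalized
function $h:2^U\to\R$ with
\[
h(X):=\max\bigl\{g(S):\ S\sse V,\ S\cap U\in\{X,U-X\}\bigr\}
\qquad\forall\,\es\ne X\subsetneq U.
\]

\begin{lemma}\label{closure}
If $g:2^V\to\R$ is weakly supermodular, then so are
\begin{enumerate}[(a),nosep]
\item the function $S\mapsto g(S)-w(\dt(S))$, for every $w\in\R_+^E$;
\item the projection $h$ of $g$ onto $U$, for every $\es\ne U\sse V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), each edge contributes at least as much to $w(\dt(S))+w(\dt(T))$ as it does to
either of $w(\dt(S\cap T))+w(\dt(S\cup T))$ and $w(\dt(S-T))+w(\dt(T-S))$.

For (b), we check \eqref{ws} for $h$ and $X,Y\sse U$. Since $h$ is symmetric,
complementing $X$ or $Y$ within $U$ only interchanges the two sums in the maximum, so we
may do this freely. If one of $X\cap Y$, $X-Y$, $Y-X$, $U-(X\cup Y)$ is empty, complement
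so that $X\cap Y=\es$. Then $X-Y=X$ and $Y-X=Y$, and we are done. Otherwise, take sets
$S,T$ attaining $h(X),h(Y)$, and complement so that $X=S\cap U$ and $Y=T\cap U$. For each
corner $C$ of $S,T$, the set $C\cap U$ is the corresponding corner of $X,Y$. It is neither
$\es$ nor $U$, so $g(C)\le h(C\cap U)$. Hence \eqref{ws} for $g,S,T$ implies \eqref{ws}
for $h,X,Y$.
\end{proof}

\subsection{LP-relaxations}

The LP-relaxations of \crfndp and \fndp minimize $c^Tx$ over, respectively,
\begin{align*}
P(f,G)&:=\bigl\{x\in[0,1]^E:\ x(\dt(S))\ge\min\{f(S),|\dt(S)|\}\ \ \forall S\sse V\bigr\},\\
Q(f,G)&:=\bigl\{x\in[0,1]^E:\ x(\dt(S))\ge f(S)\ \ \forall S\sse V\bigr\}.
\end{align*}
The all-ones vector $\one$ always lies in $P(f,G)$. The next three statements are needed
only for rounding.

\begin{fact}[Jain~{\cite[Theorem~3.1]{Jain01}}]\label{jain}
If $f$ is integer-valued, weakly supermodular, symmetric and normalized, then every
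nonzero extreme point of $Q(f,G)$ has a coordinate of value at least $1/2$.
\end{fact}

\begin{fact}[Ellipsoid method~\cite{GLS93}]\label{ellipsoid}
For a nonempty polytope defined by rational inequalities of polynomial encoding length, a
polytime separation oracle suffices to find, in polytime, an extreme point minimizing a
given rational linear function.
\end{fact}

\begin{lemma}\label{sep}
There is a polytime separation oracle for $P(f^{\sndp},G)$.
\end{lemma}

\begin{proof}
We follow~\cite[Lemma~2.3]{KNS25}. First test whether $x\in[0,1]^E$. If so, a cut
$\dt(S)$ is violated exactly when it contains an edge with $x_e<1$ and separates a pair
$s_i,t_i$ with $x(\dt(S))<r_i$. We may take $s_i\in S$. So for each $i$, and each ordered
pair $(u,v)$ joined by an edge with $x_e<1$ where $u\ne t_i$ and $v\ne s_i$, compute a
minimum cut between $\{s_i,u\}$ and $\{t_i,v\}$ under capacities $x$. If its capacity is
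below $r_i$, it is violated. If this never happens, $x$ is feasible.
\end{proof}

\section{Structure of feasible solutions: the decomposition theorem}\label{structure}

Fix a weakly-supermodular $f:2^V\to\Z$, which need not be symmetric or normalized, and
write $P=P(f,G)$. Two nodes are \emph{equivalent} if every small cut contains both or
neither of them. Call the equivalence classes \emph{parts}, and let $Z$ be the set of
edges joining different parts. For a part $U$, let $f_U:2^U\to\Z$ be the projection onto
$U$ of
\[
S\ \mapsto\ f(S)-|\dt(S)-E(U)|.
\]

\begin{theorem}[\bf Decomposition]\label{decomp}
Each $f_U$ is weakly supermodular, symmetric and normalized. Moreover:
\begin{enumerate}[(a),itemsep=0.2ex]
\item $F\sse E$ is feasible for \crfndp iff $Z\sse F$ and, for every part $U$, the set
$F\cap E(U)$ is feasible for $\fndp[f_U]$ on $G[U]$.
\item $x\in P$ iff $x_e=1$ for all $e\in Z$ and $x^U\in Q(f_U,G[U])$ for every part $U$.
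\item $x$ is an extreme point of $P$ iff $x_e=1$ for all $e\in Z$ and $x^U$ is an extreme
point of $Q(f_U,G[U])$ for every part $U$.
\end{enumerate}
\end{theorem}

The algorithm uses the theorem only through the following consequence.

\begin{corollary}\label{half}
Every nonzero extreme point $x$ of $P$ has a coordinate of value at least $1/2$.
\end{corollary}

\begin{proof}
Take an edge $e$ with $x_e>0$. If $e\in Z$, then $x_e=1$. Otherwise $e$ lies inside a
part $U$, and Fact~\ref{jain} applies to $x^U$ by Theorem~\ref{decomp}(c).
\end{proof}

We turn to the proof of the theorem. By definition, no small cut splits a part. Therefore
\begin{equation}\label{full}
x(\dt(S))\ge f(S)\qquad\text{whenever $x\in P$ and $S$ splits a part.}
\end{equation}
The key point is that splitting a second part makes this inequality strict.

\begin{lemma}[\bf Slack cuts]\label{slack}
If $S$ splits at least two parts, then $x(\dt(S))>f(S)$ for every $x\in P$.
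\end{lemma}

\begin{proof}
Take two parts split by $S$. Some small cut $A$ separates them, so we can name them $U,W$
with $U\sse A$ and $W\cap A=\es$. The function $d(T):=f(T)-x(\dt(T))$ is weakly
supermodular by Lemma~\ref{closure}(a). The sets $S\cap A$ and $A-S$ split $U$, and the
sets $S\cup A$ and $S-A$ split $W$. So $d\le0$ on all four corners by \eqref{full}, and
hence $d(S)+d(A)\le0$. Since $d(A)\ge f(A)-|\dt(A)|>0$, we get $d(S)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
The first assertion follows from Lemma~\ref{closure}, with $w$ the indicator vector of
$E-E(U)$. It suffices to prove (b). Indeed, (a) is (b) for $\{0,1\}$-vectors, and (c)
follows because the extreme points of a Cartesian product are the tuples of extreme points
of its factors.

If $S\cap U\in\{X,U-X\}$, then $\dt_{G[U]}(X)=\dt(S)\cap E(U)$. So for $x\in[0,1]^E$, the
definition of $f_U$ says that $x^U\in Q(f_U,G[U])$ iff
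\begin{equation}\label{local}
x\bigl(\dt(S)\cap E(U)\bigr)+|\dt(S)-E(U)|\ \ge\ f(S)
\qquad\text{for all $S\sse V$ that split $U$.}
\end{equation}

Suppose $x\in P$. Each $e\in Z$ lies in $\dt(A)$ for a small cut $A$, and the constraint
$x(\dt(A))\ge|\dt(A)|$ forces $x_e=1$. Also, \eqref{local} follows from \eqref{full},
since its left side is at least $x(\dt(S))$.

Conversely, suppose $x\in[0,1]^E$ equals $1$ on $Z$ and satisfies \eqref{local} for every
part. If $S$ splits no part, then $\dt(S)\sse Z$, so $x(\dt(S))=|\dt(S)|$. If $S$ splits
exactly one part $U$, then $\dt(S)-E(U)\sse Z$, so \eqref{local} reads
$x(\dt(S))\ge f(S)$. Thus every set whose constraint in $P$ is violated by $x$ splits at
least two parts. Suppose there is such a set. Move along the segment from $\one\in P$ to
$x$, and stop at the first point $y$ at which one of the constraints violated by $x$, say
that of $S$, holds with equality. Then $y\in P$ and $y(\dt(S))\le f(S)$, contradicting
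Lemma~\ref{slack}. Hence $x\in P$.
\end{proof}

\section{Algorithmic implication: the tight LP-relative guarantee}\label{alg}

The algorithm is Jain's iterative rounding, as in~\cite{KNS25}; it never computes the
parts. For $F\sse E$, let $P_F$ consist of the vectors in $\R^{E-F}$ that lie in $P$ when
extended by ones on $F$.

\medskip\hrule\smallskip
\noindent\textbf{Algorithm.}
\begin{enumerate}[label=A\arabic*.,nosep]
\item Start with $F=\es$.
\item While $0\notin P_F$, find a minimum-cost extreme point $y$ of $P_F$, and add to $F$
all edges with $y_e\ge1/2$.
\item Output $F$.
\end{enumerate}
\smallskip\hrule\medskip

\begin{theorem}\label{approx}
Let $f:2^V\to\Z$ be weakly supermodular and let $\OPT:=\min\{c^Tx:x\in P\}$. The
algorithm outputs a feasible \crfndp solution of cost at most $2\cdot\OPT$. It runs in
polytime given a polytime separation oracle for $P$. In particular, it is a polytime
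$2$-approximation algorithm for \crsndp.
\end{theorem}

\begin{proof}
The function $f'(S):=f(S)-|\dt_F(S)|$ is weakly supermodular by Lemma~\ref{closure}(a),
and
\[
\min\{f(S),|\dt(S)|\}-|\dt_F(S)|=\min\{f'(S),|\dt_{G-F}(S)|\}.
\]
So $P_F=P(f',G-F)$. By Corollary~\ref{half}, each iteration adds a nonempty set $N$ of
edges. After at most $|E|$ iterations we have $0\in P_F$, which means that $F$ is
feasible.

Let $\OPT_F\ge 0$ be the minimum cost of a point of $P_F$. Raising coordinates to $1$
preserves membership in $P$, so the restriction of $y$ to $E-F-N$ lies in $P_{F\cup N}$.
Hence
\[
c(N)+2\cdot\OPT_{F\cup N}\ \le\ 2\sum_{e\in N}c_ey_e+2\sum_{e\in E-F-N}c_ey_e
\ =\ 2\cdot\OPT_F.
\]
Summing over the iterations bounds the cost of the output by
$2\cdot\OPT_\es=2\cdot\OPT$.

A separation oracle for $P$ gives one for each $P_F$, so Fact~\ref{ellipsoid} yields the
running time. For \crsndp, Lemma~\ref{sep} supplies the oracle.
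\end{proof}

The usual example shows that no smaller constant is possible relative to this LP. On an
$n$-cycle with unit costs and requirement $1$ between all pairs, $\frac12\one$ is feasible
and costs $n/2$, while every integer solution costs at least $n-1$.

\section{Further remarks on the decomposition}\label{remarks}

\paragraph{Computing it.}
The computational consequences drawn in~\cite[Section~6]{KNS25} can be read off from our
definitions. Distinct nodes $u,v$ lie in different parts iff the maximum of
$f(S)-|\dt(S)|$ over $u$-$v$ cuts $S$ is positive, so $\binom{|V|}2$ such maximizations
determine the parts. For \crsndp, each takes at most $2k$ minimum-cut computations, as in
Lemma~\ref{sep}. Also, since $\one\in P$, Theorem~\ref{decomp}(b) gives
$Q(f_U,G[U])=P_{E-E(U)}$. So a separation oracle for $P$ serves for every part.

\paragraph{Parts need not be connected.}
One cannot in general refine the parts to the components of $G-Z$. Let $V=\{1,2,3,4\}$
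and $E=\{12,34\}$. Let $f$ equal $1$ on $\{1,3\}$ and $\{2,4\}$, equal $-1$ on the other
two-element sets, and equal $0$ elsewhere. Since $f$ is symmetric, \eqref{ws} needs
checking only for two-element sets sharing exactly one node, as in the proof of
Lemma~\ref{closure}(b). For these, the left side is at most $0$ and the right side is
$0$. There are no small cuts, so $Z=\es$, yet
$P=\{x\in[0,1]^2:x_{12}+x_{34}\ge1\}$ is not a product over the two components. Thus the
componentwise variant described at the end of~\cite[Section~6.1.1]{KNS25} needs a further
hypothesis on $f$. The main results of~\cite{KNS25} do not depend on that variant.

\end{document}
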